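\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{\sc Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title{Convergence of mixed multiscale finite element methods for two-phase flows in porous media without scale separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze coarse-grid simulation of two-phase flow in a planar reservoir
with at least three wells. The permeability and the porosity are measurable
and bounded above and below, and are otherwise arbitrary. The velocity is
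computed by a mixed multiscale finite element method whose basis is never
updated. The saturation is computed on a mesh that need not resolve the
medium. For any fixed number of pressure updates, we prove that both converge
at an algebraic rate, on average over the well pressures and uniformly over
all media. No regularity of the evolving saturation is assumed. We also prove
that, in the same average sense, every $G$-convergent sequence of media has a
two-phase limit with unchanged relative permeabilities and no memory term.
Examples show that the average over well pressures cannot be removed and that
averaging over flow directions does not suffice in three dimensions.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{}{Mixed MsFEMs for two-phase flows}

\section{Introduction}

Geological formations are heterogeneous on many length scales, and a
reservoir simulator can resolve only the largest of them. Upscaling methods
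replace the fine-scale permeability by an effective one. Multiscale methods
build it into the basis functions. In either case the velocity is an
intermediate result, since the aim of the simulation is to predict where the
water goes. This is decided by a hyperbolic equation for the saturation, which
in turn changes the coefficient of the pressure equation.

The pressure equation by itself is well understood. The Multiscale Finite
Element Method (MsFEM) of Hou and Wu \cite{hw97} and the mixed MsFEM of Chen
and Hou \cite{ch03} were analyzed for periodic media. Global information was
used for non-separable scales in \cite{oz07,aej08}. Local spectral bases
\cite{bl11,hmp26} and localized orthogonal decompositions \cite{mp14} give
error bounds for all bounded, uniformly elliptic coefficients.

For two-phase flow, the usual practice is to compute the basis once, from
single-phase problems, and to keep it for the whole simulation. Jiang, Copeland
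and Moulton \cite{jcm12} did this with expanded mixed MsFEMs in an implicit
pressure, explicit saturation (IMPES) scheme. They proved velocity estimates
for periodic scales, $G$-convergent scales and a continuum of scales, and they
examined the saturation error numerically. Analytical justifications of the
practice rely on assumptions about the unknown solution. In
\cite{eghe06,aej08} the two-phase flow is taken to depend smoothly on a few
global fields. The recent estimates of Huang, Chung and Leung \cite{hcl26}
assume that the saturations are smooth away from fronts and that the fine and
multiscale velocities have the same upwind directions.

Some restriction is unavoidable. Fine layers parallel to the flow create fine
fingers, and their average obeys an equation with memory \cite{ta89,ahz89}.
For periodic planar velocity fields, Brenier \cite{br91}, Hou and Xin
\cite{hx92} and E \cite{e92} showed that memory is absent if the cell flow is
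ergodic. For a nonvanishing field this means that the mean direction is
irrational. Briane \cite{br20} treated linear transport without periodicity,
assuming that there are functions whose derivatives along the flow converge
strongly. To our knowledge, no saturation estimate was available that holds
uniformly over all media of given contrast, even for a passive tracer.

The purpose of this paper is to prove such an estimate in the plane. We show
that a medium can be resonant, in the way that layers are, for only a few
choices of the well pressures. As a consequence, a simulation with a fixed
multiscale basis and $O(H^{-2})$ unknowns for both velocity and saturation
satisfies
\[
 \sup_{k,\phi}\ \E\,\sup_t\|S_H(t)-S(t)\|_{L^1(\Omega)}\le CH^{\gamma},
 \qquad \gamma>0
\]
(Theorem \ref{main-thm}). Here the supremum is over all permeabilities $k$ and
porosities $\phi$ with given upper and lower bounds, and $\E$ is the average
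over the well pressures. We also show that upscaling $k$ and $\phi$ alone gives
the correct two-phase model along every $G$-convergent sequence (Theorem
\ref{G-thm}). For a steady velocity and three wells, only countably many
pressure ratios are exceptional along a subsequence. This extends the
irrational direction criterion to media with no periodic or statistical
structure.

The main step is an orthogonality relation. Resonance produces a bounded
function that is nearly constant along streamlines. By a div-curl argument
\cite{mu78}, the functions belonging to different well pressures are nearly
orthogonal, with the Wronskian of the two flows as weight. Hence few of them
can be large. The gain from averaging is similar in spirit to velocity
averaging \cite{glps88}. Our bounds on the Wronskian build on the work of
Alessandrini and Nesi \cite{an01,an09}, and the passage to an error estimate
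uses Kuznetsov's method \cite{ku76}.

The reference solution is the IMPES solution with exact pressure and transport
solves. For constant total mobility this involves no splitting error. For
variable mobility, our constants and exponent depend on the number of pressure
updates, and the well pressures are averaged independently at each update. We
do not treat the limit of infinitely many updates.

The paper has the following structure. Section 2 describes the model and its
stream tubes. Section 3 formulates the multiscale method. Section 4 contains
the convergence analysis for a continuum of scales and for $G$-convergent
scales. Section 5 gives two examples that mark the limits of the results, and
Section 6 draws conclusions.

\section{Background}

In this section we state the two-phase problem and collect the properties of
planar Darcy flows that are needed later.

\subsection{The continuum two-phase formulation}

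Let $\Omega\subset\R^2$ be a bounded polygonal domain whose boundary consists
of disjoint simple closed curves $\Gamma_0,\dots,\Gamma_m$, with $m\ge3$. The
outer curve $\Gamma_0$ is impermeable, and $\Gamma_1,\dots,\Gamma_m$ are the
wells. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, $\|\cdot\|_{2,K}$ for
the $L^2(K)$ norm, and $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product. We
set $\nabla^\perp=(-\partial_2,\partial_1)$ and $v\wedge w=v_1w_2-v_2w_1$.

A \emph{medium} is a measurable symmetric tensor $k$ and a measurable function
$\phi$ such that, for a fixed $\Lambda$,
\[
 \Lambda^{-1}I\le k\le\Lambda I,\qquad \Lambda^{-1}\le\phi\le\Lambda .
\]
The total mobility $\lambda:[0,1]\to(0,\infty)$ is Lipschitz. The fractional
flow $f:[0,1]\to[0,1]$ is Lipschitz and nondecreasing. This includes quadratic
relative permeabilities with any viscosity ratio.

Let $a$ be a symmetric tensor with the ellipticity bounds of $k$ or
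$\lambda k$, and let $P\in\R^m$. We denote by $u[a,P]$ the velocity in
\begin{equation}\label{pressure}
\begin{cases}
 u=-a\nabla p,\quad \dv u=0 &\text{in }\Omega,\\
 u\cdot n=0 &\text{on }\Gamma_0,\\
 p=P_i &\text{on }\Gamma_i,\ i=1,\dots,m .
\end{cases}
\end{equation}
Adding a constant to $P$ has no effect, and scaling $P$ only rescales time. We
therefore take $P$ in the sphere
\[
 \Sp=\Big\{P\in\R^m:\ \sum_iP_i=0,\ |P|=1\Big\}.
\]

Fix a number of steps $N$, a step length $\Delta t$ which need not be small,
and an initial saturation $S^0\in BV(\Omega)$ with values in $[0,1]$. Let
$t_n=n\Delta t$ and $S^n=S(t_n)$. For a schedule
$(P^1,\dots,P^N)\in\Sp^N$, the reference solution is defined by
\begin{equation}\label{impes}
\begin{cases}
 u^n=u[\lambda(S^{n-1})k,P^n],\\
 \phi\,\partial_tS+\dv\big(f(S)u^n\big)=0 \quad\text{for }t_{n-1}<t<t_n,\\
 S=1\quad\text{where $u^n$ enters $\Omega$}.
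\end{cases}
\end{equation}
The meaning of the transport step is given in the next subsection. The symbol
$\E$ is the mean with respect to the uniform measure on $\Sp$ or $\Sp^N$.

Throughout the paper, $C$, $c$ and $\gamma\le1$ are positive constants that may
change from line to line. They depend only on $\Omega$, $\Lambda$, $\lambda$,
$f$, $N$, $\Delta t$, $\|S^0\|_{BV}$ and the quasi-uniformity of the mesh. In
particular, they do not depend on the medium.

We use standard facts about planar quasiregular maps, for which we refer to
\cite{aim09}. Each $\Gamma_i$ has a bi-Lipschitz collar. We reflect $p$ evenly
across $\Gamma_0$, and $p-P_i$ oddly across $\Gamma_i$. This extends $p$,
linearly in $P$, to a solution of a uniformly elliptic equation
$\dv(a\nabla p)=0$ in a fixed domain $\Omega'\Supset\Omega$. For $P\in\Sp$ we
have $|p|\le3$ there. Locally $u=\nabla^\perp\psi$, and $F=p+i\psi$ is
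quasiregular with distortion at most $C$. Its Jacobian is
\[
 J=a\nabla p\cdot\nabla p,\qquad c|u|^2\le J\le C|u|^2 .
\]
Meyers' interior estimate \cite{me63} gives
\begin{equation}\label{meyers}
 \|u[a,P]\|_{2+\gamma}\le C .
\end{equation}
By the energy estimate and H\"older's inequality, it follows that
\begin{equation}\label{coef-stab}
 \|u[a,P]-u[a',P]\|_2\le C\|a-a'\|_1^{\gamma}.
\end{equation}
We fix a domain $\Omega''$ with $\Omega\Subset\Omega''\Subset\Omega'$ and recall
the doubling property (cf.\ \cite{ae08}).

\begin{lemma}\label{doubling-lem}
There is $r_0\ge c$ such that, for $P\in\Sp$, $x\in\Omega''$ and $r\le r_0$,
\[
 \osc_{B(x,r_0)}p\ge c,\qquad \osc_{B(x,2r)}p\le C\osc_{B(x,r)}p .
\]
\end{lemma}
\begin{proof}
The Beltrami coefficient of $F$ does not depend on the branch of $\psi$. Extend
it by zero, and let $\Phi$ be the quasiconformal map of the plane that has this
coefficient and fixes $0$ and $1$. Then $p=\hat p\circ\Phi$ with $\hat p$
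harmonic in $\Phi(\Omega')$. The maps $\Phi$ lie in a compact, uniformly
quasisymmetric family. Moreover $|\hat p|\le3$, and $\hat p$ oscillates by at
least $m^{-1/2}$ on $\Phi(\overline\Omega)$. By normal families and unique
continuation, the oscillation of $\hat p$ on discs of any fixed small radius
centered in $\Phi(\Omega'')$ is bounded below. The three circles inequality
then gives a uniform doubling constant on smaller discs. Quasisymmetry
transfers both bounds to $p$.
\end{proof}

\subsection{Stream tubes and the saturation equation}

The velocity may be unbounded and discontinuous, but its streamlines have a
simple global structure.

\begin{lemma}\label{tube-lem}
Let $P\in\Sp$. Up to a null set, $\Omega$ is a disjoint union of at most $C$
open tubes, each leading from an inlet well $\Gamma_i$ to an outlet well. With
$s=P_i-p$, the map $(s,\psi)$ is a homeomorphism of bounded distortion from the
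tube onto a rectangle $Q=(0,b)\times(0,d)$, where $b,d\le C$. The sides $s=0$
and $s=b$ correspond to the inlet and the outlet.
\end{lemma}
\begin{proof}
Compose $\Phi$ with a conformal map of $\Phi(\Omega)$ onto a circle domain. In
the new variable $p$ is harmonic and is constant on the well circles, and
$\psi$ is constant on the remaining circle. By reflection, $(dF)^2$ is a
holomorphic quadratic differential on the double of the domain, so it has
$4m-4$ zeros \cite{st84}. At most $C$ gradient lines of $p$ begin or end at a
zero. Every other interior gradient line runs from a well to a well, because
$p$ is strictly monotone on it. The starting points of these lines form at most
$C$ open arcs, after cutting any full circle at one point. The outlet well is
constant on each arc, and $\psi$ parametrizes the arc. This gives the
rectangles. Quasiconformal maps preserve null sets. Finally, $b\le2$, and $d$
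is the increment of $\psi$ along an arc of a well, which is bounded by
(\ref{meyers}).
\end{proof}

We use the same letter for a function on a tube and on its rectangle. Let
$g=\phi/J$. Then
\begin{equation}\label{change}
 J\,dx=ds\,d\psi,\qquad \phi\,dx=g\,ds\,d\psi,\qquad
 u\cdot\nabla v\,dx=\partial_sv\,ds\,d\psi ,
\end{equation}
and the Dirichlet integrals in $x$ and in $(s,\psi)$ are equivalent. A bounded
function in $H^1(Q)$ that vanishes near $\psi=0$ and $\psi=d$ extends by zero to
a function in $H^1(\Omega)$.

The time of flight is $\tau(s,\psi)=\int_0^sg(s',\psi)\,ds'$, so that
$\phi\,dx=d\tau\,d\psi$. Given a saturation $S_0$, write it on each tube as a
function of $(\tau,\psi)$, and extend it by $1$ to $\R^2$. For almost every
$\psi$, let $\Sigma(t,\tau,\psi)$ be the entropy solution \cite{kr70} of
\begin{equation}\label{oneD}
 \partial_t\Sigma+\partial_\tau f(\Sigma)=0,\qquad \tau\in\R,
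\end{equation}
with these data. Since $f$ is nondecreasing, $\Sigma=1$ for $\tau<0$, and the
data beyond the outlet do not influence the tube. We define $\cT_tS_0$ to be
$\Sigma(t)$, read in the variable $x$. This is the transport step in
(\ref{impes}). It is a contraction in $L^1(\phi\,dx)$.

To compare it with numerical solutions we use an Eulerian notion. We write
$y^\pm=\max(\pm y,0)$.

\begin{definition}\label{approx-def}
Let $\nu\ge0$. A measurable $S:[0,\Delta t]\times\Omega\to[0,1]$ is a
$\nu$-solution for $(u,\phi)$ if
\begin{equation}\label{entropy}
\begin{split}
 \Big[\int_\Omega\phi(S-\xi)^\pm\zeta\,dx\Big]_0^t
 &\le\int_0^t\!\!\int_\Omega\Big(\phi(S-\xi)^\pm\partial_t\zeta
   +(f(S)-f(\xi))^\pm u\cdot\nabla\zeta\Big)\\
 &\qquad+\nu\sup_{t'}\|\nabla\zeta(t')\|_2
\end{split}
\end{equation}
for all $\xi\in[0,1]$, $t\le\Delta t$ and
$0\le\zeta\in C^1([0,\Delta t];H^1\cap L^\infty)$. For the upper sign, $\zeta$
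is required to vanish near the wells.
\end{definition}

The function $\cT_tS_0$ is a $0$-solution. This follows by integrating the
entropy inequalities of (\ref{oneD}) in $\psi$ and using (\ref{change}). For the
lower sign, the entropy flux vanishes upstream of the inlet and is nonnegative
at the outlet. Corollary \ref{unique-cor} shows that there is no other
$0$-solution.

\section{Formulation of the multiscale method}

In this section we describe the velocity space and the saturation scheme.

\subsection{Mixed MsFEM with a fixed basis}

Let $V$ be the space of divergence-free fields in $L^2(\Omega)^2$ with zero
normal trace on $\Gamma_0$. Let $V_H\subset V$ be a finite-dimensional space that
does not depend on time or on the well pressures. Given the numerical saturation
$S_h^{n-1}$, we seek $u_H^n\in V_H$ such that
\begin{equation}\label{msfem}
 \big((\lambda(S_h^{n-1})k)^{-1}u_H^n,v\big)
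 =-\sum_{i=1}^mP_i^n\int_{\Gamma_i}v\cdot n\qquad\forall v\in V_H .
\end{equation}
This is the mixed formulation of (\ref{pressure}) restricted to divergence-free
velocities. We require accuracy of $V_H$ only for Lipschitz mobilities.

\begin{assumption}\label{assum}
There is $\delta\in(0,1)$ such that
\[
 \inf_{v\in V_H}\|u[\mu k,P]-v\|_2\le\delta\,(1+\|\nabla\mu\|_\infty)
\]
for all $P\in\Sp$ and all Lipschitz functions $\mu$ with values in the range of
$\lambda$.
\end{assumption}

This is a single-phase property, by the familiar observation that a Lipschitz
factor in the coefficient can be moved to the right-hand side. Let
$W=\{w\in H^1(\Omega):w|_{\Gamma_0}=0\}$, and consider the problem
\begin{equation}\label{single}
 w\in W,\qquad (k^{-1}\nabla^\perp w,\nabla^\perp w')=(q,w')\qquad\forall w'\in W .
\end{equation}

\begin{proposition}\label{basis-prop}
Suppose that $W_H\subset W$ and that the solution of (\ref{single}) satisfies
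$\inf_{w_H\in W_H}\|\nabla(w-w_H)\|_2\le CH\|q\|_2$ for all $q\in L^2(\Omega)$.
Then
\[
 V_H=\{u[k,P]:P\in\R^m\}+\nabla^\perp W_H
\]
satisfies Assumption \ref{assum} with $\delta\le CH$.
\end{proposition}
\begin{proof}
Let $u=u[\mu k,P]=-\mu k\nabla p$. The map from well pressures to net well
fluxes is invertible on vectors with zero sum. Choose $\hat P$ so that
$u[k,\hat P]$ has the same net fluxes as $u$. Then
$u-u[k,\hat P]=\nabla^\perp w$ with $w\in W$. The gradient of a function that is
constant on each well is orthogonal to $\nabla^\perp W$. We apply this to the
pressure of $u[k,\hat P]$ with $w'$, and to $p$ with $\mu w'$, and obtain
\[
 (k^{-1}\nabla^\perp w,\nabla^\perp w')=-(\mu\nabla p,\nabla^\perp w')
 =(\nabla p\cdot\nabla^\perp\mu,w').
\]
Thus $w$ solves (\ref{single}) with $\|q\|_2\le C\|\nabla\mu\|_\infty$.
\end{proof}

For every $k$, the localized orthogonal decomposition \cite{mp14,hm14} provides
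such a space $W_H$. It has $O(H^{-2})$ basis functions, with supports of
diameter $O(H|\log H|)$. The space $V_H$ then consists of their curls and $m-1$
single-phase global fields.

\subsection{Coarse saturation scheme}

Let $\mathfrak T_h$ be a quasi-uniform triangulation of $\Omega$ of size
$h\le c$. We assume no relation between $h$ and the scales of the medium. Let
$\omega_K$ be the union of the cells that touch the cell $K$.

For $v\in V$, apply the Scott--Zhang interpolant \cite{sz90} to the local
branches of the stream function of $v$, using boundary edges for boundary
vertices. The curl of the result is a piecewise constant field $\Pi_hv\in V$,
and
\begin{equation}\label{sz}
 v-\Pi_hv=\nabla^\perp w,\qquad
 h^{-1}\|w\|_{2,K}+\|\nabla w\|_{2,K}\le C\|v\|_{2,\omega_K}
\end{equation}
with $w\in H^1(\Omega)$. For an edge $e$ of $K$, let
$U_{K,e}=\int_e\Pi_hu_H^n\cdot n_K$. The piecewise constant saturation $S_h$
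starts from the cell averages of $S^0$. For $t_{n-1}<t<t_n$ it solves
\begin{equation}\label{fv}
 \Big(\int_K\phi\Big)\frac{dS_K}{dt}
 +\sum_{e\subset\partial K}U_{K,e}^-\big(f(S_K)-f(S_{K,e})\big)
 +h\sum_{\substack{e\subset\partial K\\ e\not\subset\partial\Omega}}(S_K-S_{K,e})=0 .
\end{equation}
Here $S_{K,e}$ is the value in the cell across $e$, or $1$ if
$e\subset\partial\Omega$. Since $\sum_eU_{K,e}=0$, this is the conservative
upwind scheme with an added diffusion of the same order as its own numerical
diffusion. It keeps $S_h$ in $[0,1]$.

Because $S_h$ is piecewise constant, the matrix of (\ref{msfem}) is a linear
combination of cell matrices that can be computed in advance. The pore volumes
and the edge fluxes of the basis functions can also be stored. After this
preparation the simulation never returns to the fine scale.

\section{Convergence analysis}

We first show that resonance is rare and that the transport step is stable when
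there is no resonance. These results concern a single step, with fixed $a$ and
$\phi$. We then apply them to the multiscale method and to $G$-convergent media.

\subsection{The Wronskian of two flows}

Let $P',P''\in\Sp$ be orthogonal. Such pairs exist because $m\ge3$. We set
\[
 D=u[a,P']\wedge u[a,P''] .
\]
For locally injective pairs of solutions, quantitative lower bounds on $D$ are
due to Alessandrini and Nesi \cite{an01,an09}. J\"a\"askel\"ainen \cite{ja13}
proved that $D\ne0$ almost everywhere without injectivity. In our setting $D$
may change sign, and we need uniform control of both its size and its sign.

\begin{lemma}\label{wronskian-lem}
We have $\int_\Omega|D|^{-\gamma}\le C$. Moreover, for each $\ell\in(0,1)$
there is a Lipschitz function $\zeta$ that vanishes on $\partial\Omega$ and
satisfies
\[
 |\zeta|\le1,\qquad|\nabla\zeta|\le\ell^{-1},\qquad
 |\{\zeta\ne\sgn D\}|\le C\ell^\gamma .
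\]
\end{lemma}

The proof is given in Appendix \ref{appA}. Every $P\in\Sp$ belongs to an
orthogonal pair, and $|u[a,P']|\ge|D|/|u[a,P'']|$. Hence
$\int_\Omega J^{-\gamma}\le C$ as well. H\"older's inequality now shows that, for
measurable $0\le v\le1$,
\begin{equation}\label{measure}
 \int_\Omega v\,dx\le C\Big(\int_\Omega v|D|\,dx\Big)^\gamma,\qquad
 \int_\Omega v\,dx\le C\Big(\int_\Omega vJ\,dx\Big)^\gamma .
\end{equation}
In particular, a set of small area in $(s,\psi)$ has small area in $\Omega$.

\subsection{Resonance estimate}

For $u=u[a,P]$ and $0<\eta<1$, we define the resonance defect
\begin{equation}\label{defect}
 \cR(P,\eta)=\inf_{v\in H^1(\Omega)}
 \Big(\|u\cdot\nabla v-\phi\|_1+\eta\|\nabla v\|_2\Big).
\end{equation}
It is small when there is an approximate time of flight with a controlled
gradient. This is a quantitative relative of the hypothesis in \cite{br20}. The
defect is bounded by $C$ and is nondecreasing in $\eta$. It is Lipschitz in $P$
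with constant $C/\eta$, since only functions with $\|\nabla v\|_2\le C/\eta$
matter.

\begin{theorem}\label{resonance-thm}
Let $P^{(j)}=\cos\theta_j\,P'+\sin\theta_j\,P''$ for $j=1,\dots,M$, where
$|\sin(\theta_i-\theta_j)|\ge\alpha>0$ for $i\ne j$. Then
\begin{equation}\label{bessel}
 \frac1M\sum_{j=1}^M\cR(P^{(j)},\eta)
 \le C\Big(\frac1M+\frac{\eta^\gamma}{\alpha}\Big)^\gamma .
\end{equation}
Consequently, $\E\,\cR(P,\eta)\le C\eta^\gamma$.
\end{theorem}
\begin{proof}
We first fix one $P\in\Sp$. As a function of $\phi$, the right-hand side of
(\ref{defect}) is a seminorm on $L^1(\Omega)$. It is bounded by $\|\phi\|_1$,
and its value at $u\cdot\nabla v$ is at most $\eta\|\nabla v\|_2$. The
Hahn--Banach theorem gives a function $\sigma$ with
\begin{equation}\label{dual}
 |\sigma|\le1,\qquad(\sigma,\phi)=\cR(P,\eta),\qquad
 |(\sigma u,\nabla v)|\le\eta\|\nabla v\|_2\quad\forall v\in H^1(\Omega).
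\end{equation}
Let $\nabla z$ be the $L^2$ projection of $\sigma u$ onto gradients. The
remainder, extended by zero, is divergence free in $\R^2$. Therefore
\[
 \sigma u=\nabla z+\nabla^\perp\omega,\qquad
 \|\nabla z\|_2\le\eta,\qquad\|\nabla\omega\|_2\le C,
\]
and $\omega$ equals a constant $y_i$ on each well $\Gamma_i$. Taking the wedge
product with $u$ gives $u\cdot\nabla\omega=-u\wedge\nabla z$, so that
$\|u\cdot\nabla\omega\|_1\le C\eta$.

We claim that there is a constant $\bar\omega$ with
\begin{equation}\label{omega-small}
 \|\omega-\bar\omega\|_2\le C\eta^\gamma .
\end{equation}
Let $\beta(y)=\min_{1\le i\le m}|y-y_i|$. The function $\beta(\omega)$ vanishes on
the wells and is bounded in $H^1(\Omega)$, hence in every $L^r(\Omega)$ with
$r<\infty$. By (\ref{meyers}), $p\beta(\omega)$ is an admissible test function in
(\ref{pressure}). It yields
\[
 \int_\Omega\beta(\omega)J=\int_\Omega p\,u\cdot\nabla\beta(\omega)\le C\eta .
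\]
We apply (\ref{measure}) to $\min(1,\beta(\omega))$ and use the $L^4$ bound to
get $\|\beta(\omega)\|_2\le C\eta^\gamma$. Let $\Theta$ be a primitive of
$\beta$. On at least half of any interval of length $l$ we have
$\beta\ge l/(4m)$, and so $|\Theta(y)-\Theta(y')|\ge|y-y'|^2/(8m)$. Choose
$\bar\omega$ such that $\Theta(\bar\omega)$ is the mean of $\Theta(\omega)$.
Poincar\'e's inequality gives
\[
 \|\omega-\bar\omega\|_2^2\le C\|\Theta(\omega)-\Theta(\bar\omega)\|_1
 \le C\|\beta(\omega)\|_2\|\nabla\omega\|_2 ,
\]
which proves (\ref{omega-small}).

Now let $u_j$, $\sigma_j$ and $\omega_j$ belong to $P^{(j)}$. By linearity,
$u_i\wedge u_j=\sin(\theta_j-\theta_i)D$. With $\zeta$ from Lemma
\ref{wronskian-lem}, integration by parts gives
\[
\begin{split}
 \sin(\theta_j-\theta_i)\int_\Omega\sigma_i\sigma_j\,\zeta D
 &=\int_\Omega\zeta\,(\sigma_iu_i)\wedge(\sigma_ju_j)
 =\int_\Omega\zeta\,\nabla\omega_i\wedge\nabla\omega_j+O(\eta)\\
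 &=-\int_\Omega(\omega_i-\bar\omega_i)\,\nabla\zeta\wedge\nabla\omega_j+O(\eta)
 =O(\eta^\gamma/\ell).
\end{split}
\]
By (\ref{meyers}), we also have $\|\zeta D-|D|\,\|_1\le C\ell^\gamma$. Taking
$\ell$ to be a small power of $\eta$, we obtain the orthogonality relation
\begin{equation}\label{orth}
 \Big|\int_\Omega\sigma_i\sigma_j|D|\Big|\le\frac{C\eta^\gamma}{\alpha},
 \qquad i\ne j .
\end{equation}
Hence $\bar\sigma=M^{-1}\sum_j\sigma_j$ satisfies
$\int_\Omega\bar\sigma^2|D|\le C(M^{-1}+\eta^\gamma/\alpha)$. By (\ref{dual}),
the left-hand side of (\ref{bessel}) equals
$(\bar\sigma,\phi)\le C\|\bar\sigma\|_2$. The estimate (\ref{bessel}) now
follows from (\ref{measure}).

Finally, take $\theta_j=\pi j/M$, so that $\alpha\ge2/M$, and average
(\ref{bessel}) over all orthogonal pairs $(P',P'')$. Each $P^{(j)}$ is then
uniformly distributed on $\Sp$. Choosing $M$ to be of the order of a small power
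of $1/\eta$ completes the proof.
\end{proof}

\subsection{Stability of the saturation equation}

We measure the regularity of a saturation by
\[
 \cK(S,\rho)=\inf\big\{\|S-Z\|_1+\rho\|\nabla Z\|_2:\ Z\in H^1(\Omega),\ 0\le Z\le1\big\}.
\]
For each $S$ with values in $[0,1]$, $\cK(S,\rho)$ is bounded by $|\Omega|$ and
tends to zero with $\rho$. The next theorem shows that a small defect implies
both stability and regularity.

\begin{theorem}\label{stab-thm}
There is $A\le C$ with the following property. Let $\rho,\eta\in(0,1)$ and
$\cR(P,\eta)\le\rho^4$. Then for every $S_0$ with values in $[0,1]$, every
$\nu$-solution $\tilde S$ for $(u[a,P],\phi)$ and every $t\le\Delta t$,
\begin{gather}
 \|\tilde S(t)-\cT_tS_0\|_1\le
 C\big(\|\tilde S(0)-S_0\|_1+\cK(S_0,\rho)+\rho^\gamma+\nu(\rho\eta)^{-A}\big),
 \label{stab}\\
 \cK\big(\cT_tS_0,(\rho\eta)^A\big)\le C\big(\cK(S_0,\rho)+\rho^\gamma\big).
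 \label{reg}
\end{gather}
\end{theorem}
\begin{proof}
By (\ref{measure}), the tubes with $\min(b,d)\le4\rho$ have total area at most
$C\rho^\gamma$ and can be ignored. Since there are at most $C$ tubes, it suffices
to work in one remaining rectangle $Q$.

\emph{Step 1. The data.} Choose $Z_0$ with values in $[0,1]$ such that
$\|S_0-Z_0\|_1\le\cK(S_0,\rho)+\rho$ and $\|\nabla Z_0\|_2\le C/\rho$. Mollify
$Z_0$ in $(s,\psi)$ at scale $\rho^2$, and join it to the constant $1$ with a
cutoff of width $\rho$. This gives a function $Z$ with values in $[0,1]$ that
equals $1$ within distance $\rho$ of $\partial Q$ and satisfies
\[
 |\nabla_{s,\psi}Z|\le C\rho^{-2},\qquad\int_Q|Z-Z_0|\,ds\,d\psi\le C\rho .
\]
By (\ref{measure}) and the contraction property, replacing $S_0$ by $Z$ costs at
most $C(\cK(S_0,\rho)+\rho^\gamma)$. Let $\Sigma$ be the solution of (\ref{oneD})
with data $Z$.

\emph{Step 2. The approximate time of flight.} By hypothesis and
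(\ref{change}), there is $v\in H^1(Q)$ with
$\int_Q|\partial_sv-g|\le2\rho^4$ and $\|\nabla v\|_{L^2(Q)}\le C/\eta$. Let
$\kappa\le\rho$ be a fixed large power of $\rho$. Choose $s_0\in(0,\kappa)$ with
$\int_0^d|\partial_\psi v(s_0,\psi)|^2d\psi\le C\eta^{-2}\kappa^{-1}$. Set
$\tilde\tau=0$ for $s\le s_0$. For $s>s_0$, let $\tilde\tau$ be
$v(s,\psi)-v(s_0,\psi)$ truncated at $\pm1/\kappa$.

Since $\int_Q|\partial_sv|\le C$, the truncation acts on a set of area at most
$C\kappa$. Thus $\partial_s\tilde\tau=\partial_sv$ outside a set of area
$C\kappa$, on which $\partial_s\tilde\tau=0$. By (\ref{measure}), the integral of
$g$ over this set is at most $C\kappa^\gamma\le C\rho^4$. Writing
$e(\psi)=\int_0^b|\partial_s\tilde\tau-g|\,ds$, we have
\begin{equation}\label{tof}
 |\tilde\tau-\tau|\le e(\psi),\qquad\int_0^de\,d\psi\le C\rho^4,\qquad
 \|\nabla\tilde\tau\|_{L^2(Q)}\le CL,
\end{equation}
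where $L=\eta^{-1}\kappa^{-1/2}$.

\emph{Step 3. Translations of $\Sigma$.} Let $r=\rho^3$. We claim that
\begin{equation}\label{shift}
 \|\Sigma(t+y_0,\cdot+y_1,\cdot+y_2)-\Sigma(t,\cdot,\cdot)\|_{L^1(\R^2)}\le C\rho
\end{equation}
for $0\le y_0\le r$, $|y_1|\le r$ and $|y_2|\le r/L$. On each streamline the
data have total variation at most $C\rho^{-2}$. This handles $y_0$ and $y_1$.

For $y_2$ it suffices, by the contraction property of (\ref{oneD}), to take
$t=0$. Let $s(\cdot,\psi)$ be the inverse of $\tau(\cdot,\psi)$, extended by $0$
and $b$. Then $\Sigma(0,\tau,\psi)=Z(s(\tau,\psi),\psi)$. If $\psi$ or
$\psi'=\psi+y_2$ lies outside $(0,d)$, both data equal $1$. Otherwise, computing
the area between two monotone graphs in two ways gives
\[
 \int_\R|s(\tau,\psi')-s(\tau,\psi)|\,d\tau=\int_0^b|\tau(s,\psi')-\tau(s,\psi)|\,ds .
\]
By (\ref{tof}), the integral of this quantity in $\psi$ is at most
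$C(\rho^4+L|y_2|)$. Changing the second argument of $Z$ has an effect only on
the image of the tube, which has area at most $C$ in $(\tau,\psi)$. The total is
at most $C\rho^{-2}(\rho^4+L|y_2|+|y_2|)\le C\rho$, which proves (\ref{shift}).

\emph{Step 4. Doubling of variables.} Let $\vartheta\ge0$ be a product of three
scaled one-dimensional mollifiers, with integral $1$ and support in
$(-r,0)\times(0,r)\times(-r/L,r/L)$. For $z=(t,\tau,\psi)$ with $t\ge0$ and
$y\in[0,1]$, define
\[
\begin{split}
 E^\pm(z;y)&=\int(y-\Sigma(z'))^\pm\,\vartheta(z-z')\,dz',\\
 G^\pm(z;y)&=\int\big(f(y)-f(\Sigma(z'))\big)^\pm\,\vartheta(z-z')\,dz' .
\end{split}
\]
The entropy inequalities for $\Sigma$ imply
\begin{equation}\label{EG}
 \partial_tE^\pm+\partial_\tau G^\pm\le0,\qquad G^\pm\ge0,\qquad
 |\partial_\tau E^\pm|+|\partial_\tau G^\pm|\le C/r .
\end{equation}
Let $\chi(s,\psi)$ be a cutoff that vanishes near the three sides $s=b$,
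$\psi=0$ and $\psi=d$, and equals $1$ at distance greater than $\rho$ from them.
We take $\partial_s\chi\le0$ and $|\nabla\chi|\le C/\rho$.

For $z'=(t',\tau',\psi')$ with $t'>0$, we use (\ref{entropy}) with
\[
 \xi=\Sigma(z'),\qquad\zeta=\chi\,\vartheta\big((t,\tilde\tau,\psi)-z'\big).
\]
This is allowed for both signs. Indeed, if $\tau'\ge0$, then $\zeta=0$ for
$s\le s_0$, and so $\zeta$ vanishes near the wells. If $\tau'<0$, then $\xi=1$,
and the inequality with the upper sign is trivial. The function $\zeta$ is
nonzero only for $z'$ in a set of measure $C/\kappa$, and $\|\nabla\zeta\|_2$ is
bounded by $C$ times a fixed power of $(\rho\eta)^{-1}$. Integrating in $z'$ and
using (\ref{change}), we obtain
\[
 \Big[\int_Q g\chi E^\pm\Big]_0^t\le
 \int_0^t\!\!\int_Q\Big(g\chi\,\partial_tE^\pm
 +\chi\,\partial_s\tilde\tau\,\partial_\tau G^\pm+G^\pm\partial_s\chi\Big)
 +C\nu(\rho\eta)^{-A},
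\]
where $E^\pm$, $G^\pm$ and their derivatives are evaluated at
$(t,\tilde\tau,\psi;\tilde S)$. By (\ref{EG}), the integrand on the right is at
most $C|\partial_s\tilde\tau-g|/r$. Hence $E=E^++E^-$ satisfies
\begin{equation}\label{kuz}
 \Big[\int_Q g\chi E(t,\tilde\tau,\psi;\tilde S)\,ds\,d\psi\Big]_0^t
 \le C\rho+C\nu(\rho\eta)^{-A}.
\end{equation}

\emph{Step 5. Conclusion.} Let $z=(t,\tau(s,\psi),\psi)$. For every $y\in[0,1]$,
\begin{equation}\label{compare}
\begin{split}
 \big|E(t,\tilde\tau,\psi;y)-|y-\Sigma(z)|\big|
 &\le\min\big(1,Ce(\psi)/r\big)\\
 &\quad+\int|\Sigma(z')-\Sigma(z)|\,\vartheta(z-z')\,dz' .
\end{split}
\end{equation}
We integrate this against $\phi\,dx=d\tau\,d\psi$. The first term contributes at
most $C\rho^\gamma$, by (\ref{tof}) and (\ref{measure}). The second contributes
at most $C\rho$, by (\ref{shift}). The set where $\chi\ne1$ has area at most
$C\rho^\gamma$ in $\Omega$. Thus (\ref{kuz}) implies (\ref{stab}).

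Finally, consider $\chi E(t,\tilde\tau,\psi;0)$, extended by zero outside the
tube. It takes values in $[0,1]$, and its $H^1(\Omega)$ norm is bounded by $C$
times a fixed power of $(\rho\eta)^{-1}$. By (\ref{compare}) with $y=0$, its $L^1$
distance from $\Sigma(t)$ on the tube is at most $C\rho^\gamma$. Summing these
functions over the tubes and enlarging $A$ proves (\ref{reg}).
\end{proof}

\begin{corollary}\label{unique-cor}
For every medium and every $P\in\Sp$, $\cT_tS_0$ is the only $0$-solution with
data $S_0$. The solution of (\ref{impes}) depends continuously in $L^1$ on the
schedule, uniformly in time.
\end{corollary}
\begin{proof}
Approximate $g$ in $L^1(Q)$ by smooth functions with compact support, and
integrate them in $s$. This shows that $\cR(P,\eta)\to0$ as $\eta\to0$, at a rate
that depends on $a$, $\phi$ and $P$. Hence Theorem \ref{stab-thm} applies for
every $\rho$ with a suitable $\eta$, and uniqueness follows. A $0$-solution for a
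velocity $u'$ is a $\nu$-solution for $u$ with $\nu=C\|u-u'\|_2$. Continuity
follows from (\ref{stab}) and (\ref{coef-stab}) by induction on the steps.
\end{proof}

\subsection{Error analysis for a continuum of scales}

The scheme (\ref{fv}) sees only coarse fluxes and pore volumes. It is
nevertheless consistent with the fine-scale equation.

\begin{lemma}\label{fv-lem}
On $[t_{n-1},t_n]$, the function $S_h$ is a $\nu$-solution for $(u^n,\phi)$ with
$\nu\le C(\|u_H^n-u^n\|_2+h^\gamma)$.
\end{lemma}

The proof is given in Appendix \ref{appB}. We can now state the main result.

\begin{theorem}\label{main-thm}
Let $(k,\phi)$ be any medium, and let Assumption \ref{assum} hold. Let
$(u^n,S)$ solve (\ref{impes}), and let $(u_H^n,S_h)$ solve (\ref{msfem}) and
(\ref{fv}). Then
\begin{equation}\label{main}
 \E\Big[\sup_{0\le t\le t_N}\|S_h(t)-S(t)\|_1+\max_{1\le n\le N}\|u_H^n-u^n\|_2\Big]
 \le C(\delta+h)^\gamma .
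\end{equation}
Moreover, $\E\,\cK(S^n,\rho)\le C\rho^\gamma$ for $n\le N$ and $0<\rho<1$. The
constants $C$ and $\gamma>0$ are independent of $k$, $\phi$, $V_H$ and $h$.
\end{theorem}
\begin{proof}
By Theorem \ref{resonance-thm}, there is $B\le C$ with
$\E\,\cR(P,\rho^B)\le C\rho^5$. Hence the hypothesis of Theorem \ref{stab-thm}
holds with $\eta=\rho^B$, except on a subset of $\Sp$ of measure at most $C\rho$.
The coefficient $\lambda(S^{n-1})k$ depends only on $P^1,\dots,P^{n-1}$. We may
therefore apply this statement to $P^n$ with the earlier pressures held fixed. On
the exceptional set we use that all saturations are bounded.

Let $A'=A(1+B)$. From (\ref{reg}) we get
\[
 \E\,\cK(S^n,\rho^{A'})\le C\big(\E\,\cK(S^{n-1},\rho)+\rho^\gamma\big).
\]
Since $S^0\in BV(\Omega)$, mollification gives $\cK(S^0,\rho)\le C\rho^{1/2}$.
The regularity assertion follows by induction.

Next set
\[
 X_n=\sup_{t_{n-1}\le t\le t_n}\|S_h(t)-S(t)\|_1,\qquad Y_n=\|u_H^n-u^n\|_2 ,
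\]
and $X_0=\|S_h(0)-S^0\|_1\le Ch$. Take a near minimizer for $\cK(S^{n-1},\rho)$.
Its extension by zero has total variation at most $C/\rho$. Mollifying it at
scale $\rho^2$ gives a function $Z$ with values in $[0,1]$ such that
\[
 \|\nabla Z\|_\infty\le C\rho^{-2},\qquad\|Z-S^{n-1}\|_1\le\cK(S^{n-1},\rho)+C\rho .
\]
The velocity $u_H^n$ is the projection of $u[\lambda(S_h^{n-1})k,P^n]$ onto $V_H$
in a norm equivalent to that of $L^2$. Assumption \ref{assum} with
$\mu=\lambda(Z)$ and (\ref{coef-stab}) therefore give
\begin{equation}\label{Yn}
 Y_n\le C\big(X_{n-1}+\cK(S^{n-1},\rho)+\rho\big)^\gamma+C\delta\rho^{-2}.
\end{equation}
Lemma \ref{fv-lem}, (\ref{stab}) and the regularity assertion give
\begin{equation}\label{Xn}
 \E X_n\le C\big(\E X_{n-1}+\rho^\gamma+\rho^{-A'}(\E Y_n+h^\gamma)\big).
\end{equation}
Suppose that $\E X_{n-1}\le C(\delta+h)^\gamma$. We take $\rho=\delta^{1/3}$ in
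(\ref{Yn}) and use Jensen's inequality to obtain $\E Y_n\le C(\delta+h)^\gamma$.
We then take $\rho$ in (\ref{Xn}) to be a small power of $\max(\delta,h)$ and
obtain $\E X_n\le C(\delta+h)^\gamma$. The exponent decreases at each step, but
there are only $N$ steps. This completes the proof.
\end{proof}

With Proposition \ref{basis-prop} and $h=H$, the error is $O(H^\gamma)$ and the
method has $O(H^{-2})$ unknowns.

\begin{remark}
By Markov's inequality, the error is at most $(\delta+h)^{\gamma/2}$ outside a
set of schedules of measure $C(\delta+h)^{\gamma/2}$. This set depends on the
medium and on the discretization. The estimate (\ref{main}) also holds for any
distribution of schedules with bounded density, at the cost of that bound as a
factor. In particular, it applies to arbitrarily small random perturbations of a
prescribed schedule. If $\lambda$ is constant, one may take $N=1$. The theorem
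then concerns the unsplit equations with steady wells on any fixed time interval.
\end{remark}

\subsection{Error analysis in $G$-convergence}

Let $(k_\ep,\phi_\ep)$ be a sequence of media. We suppose that $k_\ep$
$G$-converges to $k^*$ and that $\phi_\ep\rightharpoonup\phi^*$ weakly-$*$ in
$L^\infty$. Every sequence of media has such a subsequence. $G$-convergence is
local and implies weak $L^2$ convergence of the velocities in (\ref{pressure})
\cite{jko94}. Let $S_\ep$ and $S_*$ solve (\ref{impes}) for $(k_\ep,\phi_\ep)$ and
$(k^*,\phi^*)$, with the same $f$, $\lambda$ and $S^0$.

\begin{theorem}\label{G-thm}
For every $t\le t_N$,
\[
 \lim_{\ep\to0}\E\,\|S_\ep(t)-S_*(t)\|_1=0 .
\]
If $N=1$, there is a subsequence with the following property. On each great
circle of $\Sp$, for all but countably many $P$, we have $S_\ep(t)\to S_*(t)$ in
$L^1(\Omega)$ for every $t\le\Delta t$.
\end{theorem}
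\begin{proof}
We first consider one step. Suppose that the data converge,
$S_{0,\ep}\to S_0$ in $L^1$, and let $u_\ep=u[\lambda(S_{0,\ep})k_\ep,P]$. If
$\mu$ is constant on the squares of a grid, then $\mu k_\ep$ $G$-converges to
$\mu k^*$ by locality. Approximating $\lambda(S_0)$ by such functions and using
(\ref{coef-stab}), we find that $u_\ep\rightharpoonup u_*=u[\lambda(S_0)k^*,P]$.

Let $\cR_\ep$ be the defect of $(u_\ep,\phi_\ep)$. It is equicontinuous in $P$.
Along a subsequence it therefore converges for all $P$ and all rational $\eta$.
Set $\cR_0(P)=\inf_\eta\lim_\ep\cR_\ep(P,\eta)$. For any $M$ pairwise
nonparallel points on a great circle, (\ref{bessel}) gives
\[
 \frac1M\sum_{j=1}^M\cR_0(P^{(j)})\le CM^{-\gamma}.
\]
Hence each set $\{\cR_0>1/l\}$ meets the circle in finitely many points. Thus
$\cR_0$ vanishes at all but countably many points of each great circle, and in
particular almost everywhere on $\Sp$.

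Fix $P$ with $\cR_0(P)=0$. For every $\rho$ there is $\eta$ such that
(\ref{reg}) applies for all small $\ep$. By Rellich's theorem, $\{S_\ep(t)\}$ is
precompact in $L^1$ for each $t$. By the equation, $\phi_\ep S_\ep$ is uniformly
Lipschitz in time with values in $H^{-1}(\Omega)$. Along a further subsequence,
$\phi_\ep S_\ep(t)$ converges weakly for every $t$. Since $\phi^*>0$, the
sequence $S_\ep(t)$ then has only one cluster point, and it converges strongly.
We can now pass to the limit in (\ref{entropy}). The limit is a $0$-solution for
$(u_*,\phi^*)$ with data $S_0$. By Corollary \ref{unique-cor} it is unique, so
the further extraction was unnecessary. This proves the assertion for $N=1$.

The argument applies to every subsequence. By dominated convergence, the mean
over $P$ of the error in one step tends to zero along the whole sequence. Now
suppose that $\E\|S_\ep^{n-1}-S_*^{n-1}\|_1\to0$. Every subsequence has a further
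subsequence along which $S_\ep^{n-1}\to S_*^{n-1}$ for almost all
$(P^1,\dots,P^{n-1})$. We apply the one-step result to $P^n$ and use dominated
convergence again. Induction on $n$ completes the proof.
\end{proof}

\section{Examples}

In this section we show that two of the hypotheses are necessary. Both examples
concern a passive tracer, with $f(S)=S$, $\lambda=1$, $\phi=1$ and $N=1$.

\subsection{Layers aligned with the flow}

This is the classical example of \cite{ta89}, placed in our geometry. Fix any
$P\in\Sp$, and let $p$, $\psi$ and $\tau$ belong to $k=I$. On each tube set
\[
 k_\ep=\big(2+\sin(\psi/\ep)\big)I .
\]
The factor is constant on streamlines, so (\ref{change}) shows that $p$ is still
the pressure. For $S^0=0$, the saturation $S_\ep(t)$ is the indicator function of
$\{\tau<(2+\sin(\psi/\ep))t\}$. Its weak limit $\bar S$ lies strictly between $0$
and $1$ on $\{t<\tau<3t\}$, which has positive area for small $t$. Hence, for
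every mesh and all piecewise constant functions $Z_\ep$ on that mesh,
\[
 \liminf_{\ep\to0}\|S_\ep(t)-Z_\ep\|_1\ge\int_\Omega\min(\bar S,1-\bar S)>0 .
\]
The lower bound does not depend on the mesh. Thus (\ref{main}) is false for each
fixed $P$ if the average is removed. For $m=2$ the set $\Sp$ consists of two
points, so the same example shows that three wells are needed.

\subsection{Trapping in three dimensions}

We work on the unit torus, with $x=(x_1,x')$ and $1/\ep$ an integer. The flow is
driven by a mean pressure gradient $-P$, where $P=(P_1,P')\in\R\times\R^2$. Let
\[
 \beta(y)=\frac{\sin2\pi y_1\,\sin2\pi y_2}{2\pi},\qquad w=\nabla^\perp\beta,\qquad
 k_\ep(x)=\begin{bmatrix}2&w^T\\ w&I\end{bmatrix}(x'/\ep).
\]
Since $|w|\le1$, the tensor is uniformly elliptic. Its columns are divergence
free. Therefore the velocity is exactly $k_\ep P$, and
$k^*=\operatorname{diag}(2,1,1)$.

The transverse velocity is $P_1w(x'/\ep)+P'$. If $|P'|<c|P_1|$, its stream
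function, divided by $P_1$, is a small perturbation of $\beta$. A component of
one of its superlevel sets contains a fixed disc about $(1/4,1/4)$ and lies in
$(0,1/2)^2$. A fixed fraction of the fluid in each period cell therefore moves by
at most $\ep$ in $x'$. The upscaled model, however, translates $x'$ with velocity
$P'$. For $S^0=\sin^2\pi x_2$ we conclude that
\[
 \liminf_{\ep\to0}\|S_\ep(t)-S_*(t)\|_{L^1}\ge
 c\int_0^1|\sin^2\pi x_2-\sin^2\pi(x_2-tP_2)|\,dx_2 .
\]
This is positive on an open set of $P$. For these $P$ no subsequence of $S_\ep$
converges strongly in space and time, since a strong limit would solve the
upscaled equation. Averaging over the driving pressures thus does not remove
resonance in three dimensions.

\section{Conclusions}

We proved that planar two-phase flow with a fixed number of pressure updates can
be simulated on a coarse grid with a fixed single-phase basis. The mean error
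over the well pressures decays algebraically, uniformly over all media with given
bounds. The regularity of the saturation, which earlier analyses assumed, is part
of the conclusion. The same estimates show that single-phase upscaling yields the
correct two-phase limit for arbitrary $G$-convergent media.

The exponent $\gamma$ is not explicit, and it decreases with the contrast and the
number of updates. For variable mobility, the results do not cover a schedule
that is exactly constant over several updates, since such schedules form a null
set. Gravity, capillarity and the locally vanishing permeabilities of
\cite{jcm12} also remain to be treated.

\appendix

\section{Proof of Lemma \ref{wronskian-lem}}\label{appA}

Let $B$ be a disc centered in $\Omega''$ with radius at most $r_0/4$, and rescale
it to the unit disc. In the span of the pressures for $P'$ and $P''$, choose a
basis $p_1,p_2$ that is orthonormal for $\int_{2B}\nabla p\cdot\nabla p'$. This
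multiplies $D$ by a nonzero constant. Let $F_j=p_j+i\psi_j$, with constants
subtracted so that $F_j(0)=0$, and let $F_\theta=\theta_1F_1+\theta_2F_2$ for
$\theta\in\R^2$. Then $D$ is the Jacobian of $\Psi=(\psi_1,\psi_2)$. By
Caccioppoli's inequality, Lemma \ref{doubling-lem} and Meyers' estimate, for
$|\theta|=1$ we have
\begin{equation}\label{normal}
 \osc_B\operatorname{Re}F_\theta\ge c,\qquad
 \|\nabla F_\theta\|_{L^{2+\gamma}(\frac32B)}\le C .
\end{equation}
We claim that $B$ contains a disc $B'$ of radius at least $c$ such that
\begin{equation}\label{good}
 D\text{ does not change sign on }B',\qquad\int_{B'}|D|\ge c .
\end{equation}

Suppose not, and take a sequence of normalized pairs for which the claim fails
with $c=1/n$. By (\ref{normal}), a subsequence of $F_\theta^n$ converges
uniformly on $\frac32B$, and uniformly for $|\theta|=1$. The limits $F_\theta$
depend linearly on $\theta$. They are quasiregular, and nonconstant for
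$\theta\ne0$.

At almost every point, all $F_\theta$ are differentiable and satisfy the
distortion inequality. There each $\nabla F_\theta$ is either zero or has
positive determinant. We show that at one such point $x_0\in B$ none of them is
zero for $\theta\neq0$. Otherwise, $\nabla F_2=y(x)\nabla F_1$ with $y$ real,
almost everywhere on a disc where $F_1$ is injective. The map
$F_2\circ F_1^{-1}\in H^1_{\rm loc}$ then has a differential that is a real
multiple of the identity. It is therefore holomorphic with real derivative, and
so $y$ is constant. This makes $F_2-yF_1$ constant on a disc, which is
impossible for a nonconstant quasiregular map.

On a small circle about $x_0$, each $F_\theta-F_\theta(x_0)$ with $|\theta|=1$ has
winding number one and is bounded away from zero, uniformly in $\theta$. The same
holds for $F_\theta^n-F_\theta(x_0)$ when $n$ is large. By the argument principle
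and equicontinuity, all these $F_\theta^n$ are injective on a disc $B'\subset B$
about $x_0$ that is independent of $n$ and $\theta$.

As in \cite{an01}, it follows that $\Psi^n$ is injective on $B'$. Indeed, suppose
that $\Psi^n(x)=\Psi^n(x')$. Choose a unit vector $\theta$ with
$\operatorname{Re}F_\theta^n(x)=\operatorname{Re}F_\theta^n(x')$. Then
$F_\theta^n(x)=F_\theta^n(x')$, and so $x=x'$. Since $\Psi^n$ is continuous and
differentiable almost everywhere, its Jacobian $D^n$ does not change sign on
$B'$. Moreover, $\nabla\Psi(x_0)$ is invertible, because
$\nabla\operatorname{Im}F_\theta(x_0)\ne0$ for all $\theta\ne0$. By degree theory,
$\Psi^n(B')$ contains a fixed disc for large $n$. The area formula gives a lower
bound for $\int_{B'}|D^n|$ that is independent of $n$. This contradiction proves
(\ref{good}).

Let $Q$ be the square circumscribed about $B$. From (\ref{normal}) and
(\ref{good}) we get
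\[
 \Big(\frac1{|Q|}\int_Q|D|^{1+\gamma}\Big)^{1/(1+\gamma)}\le\frac C{|Q|}\int_Q|D| .
\]
This inequality is unaffected by the rescaling and the change of basis. Cover
$\overline\Omega$ by at most $C$ squares $Q_0\subset\Omega''$ of a fixed small
size. The inequality holds on every subsquare of $Q_0$. Thus $|D|$ is a
Muckenhoupt weight on $Q_0$ \cite{cf74}, which gives
\[
 \Big(\frac1{|Q_0|}\int_{Q_0}|D|^{-\gamma}\Big)
 \Big(\frac1{|Q_0|}\int_{Q_0}|D|\Big)^{\gamma}\le C .
\]
For the disc inscribed in $Q_0$, Lemma \ref{doubling-lem} shows that the change
of basis and its inverse are bounded by $C$. Hence (\ref{good}) gives
$\int_{Q_0}|D|\ge c$ for the original $D$. This proves the first assertion.

Let $\mathcal Z$ be the set of points of $\overline\Omega$ that have no
neighborhood on which $D$ keeps one sign. By (\ref{good}), every small disc
centered on $\mathcal Z$ contains a disc of comparable radius that misses
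$\mathcal Z$. Subdividing squares repeatedly, and discarding a fixed fraction of
each at every stage, shows that the $\ell$-neighborhood of $\mathcal Z$ has area
at most $C\ell^\gamma$. Outside $\mathcal Z$, $\sgn D$ agrees almost everywhere
with a locally constant function. Therefore
\[
 \zeta=\sgn D\,\min\big(1,\ell^{-1}\dist(\cdot,\mathcal Z\cup\partial\Omega)\big)
\]
has the required properties.

\section{Proof of Lemma \ref{fv-lem}}\label{appB}

Write $u=u^n$, $u_H=u_H^n$ and $\bar u=\Pi_hu_H$. We have $\|u_H\|_2\le C$, and
(\ref{sz}) gives $|U_{K,e}|\le C\|u_H\|_{2,\omega_K}$. Let $\beta$ be convex and
$q'=\beta'f'$. Since $f$ is nondecreasing, multiplying (\ref{fv}) by
$\beta'(S_K)$ gives
\begin{equation}\label{disc-entropy}
 \Big(\int_K\phi\Big)\frac{d\beta_K}{dt}+\sum_eU_{K,e}^-(q_K-q_{K,e})
 +h\,\beta'(S_K)\sum_{e\not\subset\partial\Omega}(S_K-S_{K,e})\le0 ,
\end{equation}
where $\beta_K=\beta(S_K)$, $q_K=q(S_K)$ and $q_{K,e}=q(S_{K,e})$.

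We first take $\beta(S)=S^2/2$ and sum over $K$. The interior convective terms
cancel. The $O(h^{-1})$ boundary edges contribute at most
$C\sum|U_{K,e}|\le Ch^{-1/2}$. Hence the jumps across interior edges satisfy
$h\int\sum_e[S_h]_e^2\,dt\le Ch^{-1/2}$. Let $o_K$ be the oscillation of $S_h$ on
$\omega_K$, and set $o_K=1$ instead if $K$ touches $\partial\Omega$. Then
\begin{equation}\label{weakBV}
 \int_{t_{n-1}}^{t_n}\sum_Kh^2o_K^2\,dt\le Ch^{1/2}.
\end{equation}

Now take $\beta=(S-\xi)^\pm$ and $q=(f(S)-f(\xi))^\pm$, and let $\zeta$ be as in
Definition \ref{approx-def}. Let $\zeta_K$ be its $\phi$-weighted mean on $K$, and
let $\zeta_e$ be its mean on $e$. Then
$|\zeta_e-\zeta_K|\le C\|\nabla\zeta\|_{2,K}$. On the wells, $q(1)\zeta_e=0$ for
either sign. On $\Gamma_0$ the fluxes vanish. Since $q\ge0$, it follows that
\[
 (q(S_h)\bar u,\nabla\zeta)=\sum_K\sum_eq_KU_{K,e}\zeta_e
 \ge-\sum_K\sum_eU_{K,e}^-(q_K-q_{K,e})\zeta_e .
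\]
We multiply (\ref{disc-entropy}) by $\zeta_K$, use
$\beta'(S_K)(S_K-S_{K,e})\ge\beta_K-\beta(S_{K,e})$, and sum over $K$. This gives
\begin{equation}\label{consist}
 \frac d{dt}(\phi\beta(S_h),\zeta)-(\phi\beta(S_h),\partial_t\zeta)
 -(q(S_h)\bar u,\nabla\zeta)\le CI,
\end{equation}
where
\[
 I=\sum_Ko_K\big(h+\|u_H\|_{2,\omega_K}\big)\|\nabla\zeta\|_{2,\omega_K}.
\]

Next we replace $\bar u$ by $u_H=\bar u+\nabla^\perp w$. Let $\tilde q$ be the
continuous piecewise linear function that vanishes on $\partial\Omega$ and whose
value at each interior vertex is that of $q(S_h)$ in an adjacent cell. On $K$ we
have $|q(S_h)-\tilde q|+h|\nabla\tilde q|\le Co_K$. Since
$\tilde qw\in H_0^1(\Omega)$,
\[
 (q(S_h)\nabla^\perp w,\nabla\zeta)
 =\big((q(S_h)-\tilde q)\nabla^\perp w,\nabla\zeta\big)
 -(w\nabla^\perp\tilde q,\nabla\zeta).
\]
By (\ref{sz}), this is bounded by $CI$. Replacing $u_H$ by $u$ costs a further
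$\|u_H-u\|_2\|\nabla\zeta\|_2$.

Finally, the function $\sum_Ko_K^2\mathbf 1_{\omega_K}$ is bounded by $C$.
H\"older's inequality and (\ref{meyers}) give
\[
 I\le C\Big(\|u_H-u\|_2+\Big(\sum_Kh^2o_K^2\Big)^\gamma\Big)\|\nabla\zeta\|_2 .
\]
Integrating (\ref{consist}) in time and using (\ref{weakBV}) completes the proof.

\begin{thebibliography}{99}

\bibitem{aej08} J. E. Aarnes, Y. Efendiev, and L. Jiang, \emph{Mixed multiscale finite element methods using limited global information}, Multiscale Model. Simul., 7 (2008), pp. 655--676.

\bibitem{ae08} G. Alessandrini and L. Escauriaza, \emph{Null-controllability of one-dimensional parabolic equations}, ESAIM Control Optim. Calc. Var., 14 (2008), pp. 284--293.

\bibitem{an01} G. Alessandrini and V. Nesi, \emph{Univalent $\sigma$-harmonic mappings}, Arch. Ration. Mech. Anal., 158 (2001), pp. 155--171.

\bibitem{an09} G. Alessandrini and V. Nesi, \emph{Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds}, Ann. Acad. Sci. Fenn. Math., 34 (2009), pp. 47--67.

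\bibitem{ahz89} Y. Amirat, K. Hamdache, and A. Ziani, \emph{Homog\'en\'eisation d'\'equations hyperboliques du premier ordre et application aux \'ecoulements miscibles en milieu poreux}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 6 (1989), pp. 397--417.

\bibitem{aim09} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{bl11} I. Babu\v ska and R. Lipton, \emph{Optimal local approximation spaces for generalized finite element methods with application to multiscale problems}, Multiscale Model. Simul., 9 (2011), pp. 373--406.

\bibitem{br91} Y. Brenier, \emph{Remarks on some linear hyperbolic equations with oscillatory coefficients}, in Third International Conference on Hyperbolic Problems, Studentlitteratur, Lund, 1991, pp. 119--130.

\bibitem{br20} M. Briane, \emph{Homogenization of linear transport equations. A new approach}, J. \'Ec. polytech. Math., 7 (2020), pp. 479--495.

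\bibitem{ch03} Z. Chen and T. Y. Hou, \emph{A mixed multiscale finite element method for elliptic problems with oscillating coefficients}, Math. Comp., 72 (2003), pp. 541--576.

\bibitem{cf74} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math., 51 (1974), pp. 241--250.

\bibitem{e92} W. E, \emph{Homogenization of linear and nonlinear transport equations}, Comm. Pure Appl. Math., 45 (1992), pp. 301--326.

\bibitem{eghe06} Y. Efendiev, V. Ginting, T. Y. Hou, and R. Ewing, \emph{Accurate multiscale finite element methods for two-phase flow simulations}, J. Comput. Phys., 220 (2006), pp. 155--174.

\bibitem{glps88} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal., 76 (1988), pp. 110--125.

\bibitem{hmp26} M. Hauck, C. Ma, and D. Peterseim, \emph{Local approximation of $A$-harmonic functions and the super-localization conjecture}, arXiv:2610.25230, 2026.

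\bibitem{hm14} P. Henning and A. M{\aa}lqvist, \emph{Localized orthogonal decomposition techniques for boundary value problems}, SIAM J. Sci. Comput., 36 (2014), pp. A1609--A1634.

\bibitem{hw97} T. Y. Hou and X.-H. Wu, \emph{A multiscale finite element method for elliptic problems in composite materials and porous media}, J. Comput. Phys., 134 (1997), pp. 169--189.

\bibitem{hx92} T. Y. Hou and X. Xin, \emph{Homogenization of linear transport equations with oscillatory vector fields}, SIAM J. Appl. Math., 52 (1992), pp. 34--45.

\bibitem{hcl26} J. Huang, E. Chung, and W. T. Leung, \emph{An adaptive and physics-preserving multiscale method for two-phase flow simulations in high-contrast heterogeneous porous media}, arXiv:2607.15063, 2026.

\bibitem{ja13} J. J\"a\"askel\"ainen, \emph{On reduced Beltrami equations and linear families of quasiregular mappings}, J. Reine Angew. Math., 682 (2013), pp. 49--64.

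\bibitem{jcm12} L. Jiang, D. Copeland, and J. D. Moulton, \emph{Expanded mixed multiscale finite element methods and their applications for flows in porous media}, arXiv:1105.2061, 2011.

\bibitem{jko94} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{kr70} S. N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR Sb., 10 (1970), pp. 217--243.

\bibitem{ku76} N. N. Kuznetsov, \emph{Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation}, USSR Comput. Math. Math. Phys., 16 (1976), pp. 105--119.

\bibitem{mp14} A. M{\aa}lqvist and D. Peterseim, \emph{Localization of elliptic multiscale problems}, Math. Comp., 83 (2014), pp. 2583--2603.

\bibitem{me63} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa, 17 (1963), pp. 189--206.

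\bibitem{mu78} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa, 5 (1978), pp. 489--507.

\bibitem{oz07} H. Owhadi and L. Zhang, \emph{Metric-based upscaling}, Comm. Pure Appl. Math., 60 (2007), pp. 675--723.

\bibitem{sz90} L. R. Scott and S. Zhang, \emph{Finite element interpolation of nonsmooth functions satisfying boundary conditions}, Math. Comp., 54 (1990), pp. 483--493.

\bibitem{st84} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{ta89} L. Tartar, \emph{Nonlocal effects induced by homogenization}, in Partial Differential Equations and the Calculus of Variations, Vol. II, Birkh\"auser, 1989, pp. 925--938.

\end{thebibliography}

\end{document}
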